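\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbR}{\mathbb{R}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\newcommand{\vbir}{v_{\mathrm{bir}}}
\newcommand{\step}[1]{\par\vspace{2mm}\noindent\underline{\textbf{STEP #1}}\ \ }
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\divi}{div}

\title{On the volumes of rationally connecting classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
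Lehmann and Xiao asked whether two general points of a rationally connected
manifold can be joined by a chain of rational curves whose class has volume
bounded in terms of the dimension. We prove that this fails in every
birational class of rationally connected varieties of dimension at least three.
Further, we show that such a bound does hold on a suitable birational model,
and that the infimum of the volumes over all models is positive exactly for
the birationally solid varieties.
\end{abstract}

\maketitle

\section{Introduction}
The volume of a curve class was introduced by Xiao \cite{Xiao} as a dual of the
volume of divisors, and its theory was developed by Lehmann and Xiao \cite{LX}.
For a pseudo-effective curve class $\alpha$ on a smooth projective variety $X$
of dimension $n\ge 2$, it is defined by
\[
\hvol(\alpha):=\inf_{A}\left(\frac{A\cdot\alpha}{(A^n)^{1/n}}\right)^{\frac{n}{n-1}},
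\]
where $A$ runs over the nef and big $\mbR$-divisors on $X$.

By a \textit{chain} we mean a connected effective $1$-cycle whose components are
rational curves. A class $\alpha\in N_1(X)$ is \textit{rationally connecting} if
any two general points of $X$ lie on a chain of class $\alpha$.
When $X$ is rationally connected, we set
\[
v(X):=\inf\{\hvol(\alpha)\mid \text{$\alpha$ is a rationally connecting class on $X$}\}.
\]

\begin{ques}[Lehmann, Xiao {\cite[Question 8.8]{LX}}]\label{ques:LX}
Is $v(X)$ bounded from above by a constant depending only on $n$, for all smooth
projective rationally connected varieties $X$ of dimension $n$?
\end{ques}

The answer is positive for Fano manifolds by the work of Campana \cite{Cam} and
of Koll\'ar, Miyaoka, and Mori \cite{KMM}, as is noted in \cite{LX}.
It is also positive for $n=2$ (cf.\ \cite[Section 8]{LX}): one takes the total
transform of a line in $\mbP^2$, or of the union of a minimal section and two
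fibers of a Hirzebruch surface.
Here we show that the answer is negative for every $n\ge 3$, and that
counterexamples exist in every birational class.

\begin{thm}\label{thm:main}
Let $X$ be a smooth projective rationally connected variety of dimension
$n\ge 3$, and let $d\in\mbR_{>0}$. Then there exists a smooth projective variety
$X'$ birational to $X$ such that
\[
A\cdot R\ \ge\ d\,(A^n)^{1/n}
\]
holds for every nef $\mbR$-divisor $A$ on $X'$ and every rational curve $R$
through a very general point of $X'$.
\end{thm}

A chain joining two very general points has such a curve $R$ as a component.
Hence we obtain the following.

\begin{cor}\label{cor:main}
Let $X$ be as in Theorem \ref{thm:main}. Then the numbers $v(X')$ are unbounded
when $X'$ runs over the smooth projective varieties birational to $X$.
In particular, Question \ref{ques:LX} has a negative answer for every $n\ge 3$.
\end{cor}

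The bound for Fano manifolds does not extend to manifolds of Fano type either.
This is shown by an explicit example, independent of Theorem \ref{thm:main}.

\begin{prop}\label{prop:toric}
For each $t\in\mbZ_{>0}$, there exists a smooth projective toric threefold $Y_t$
of Picard number five such that $v(Y_t)\ge\sqrt{t/6}$.
\end{prop}

In view of Corollary \ref{cor:main}, we also consider the birational invariant
\[
\vbir(X):=\inf\{v(X')\mid \text{$X'$ is smooth, projective, and birational to $X$}\}.
\]
For this invariant the expected bound is true. Following \cite{AO}, we call a
rationally connected variety \textit{birationally solid} if it is not birational
to any Mori fiber space over a base of positive dimension.

\begin{thm}\label{thm:bir}
Fix $n\ge 2$. There exist positive real numbers $c(n)$ and $d(n)$ such that the
following hold for every smooth projective rationally connected variety $X$ of
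dimension $n$.
\begin{itemize}
\item[(1)] If $X$ is not birationally solid, then $\vbir(X)=0$.
\item[(2)] If $X$ is birationally solid, then $c(n)\le\vbir(X)\le d(n)$.
\end{itemize}
\end{thm}

To prove Theorem \ref{thm:main}, we fix a pencil of hypersurfaces of high degree
on $X$, and we construct smooth models on which \textit{every} ample divisor is
numerically close to a multiple of this pencil (Theorem \ref{thm:pencil}).
Blow-ups alone cannot do this, since pull-backs of nef divisors are nef.
We therefore first replace one very free rational curve by a subvariety of
codimension two (Theorem \ref{thm:antiflip}). This imposes one inequality on
all ample divisors, and blow-ups in many members of the pencil then strengthen
the inequality by an arbitrarily large factor.

Smooth projective varieties with small nef cones were constructed in the toric
case by Fujino and Sato \cite{FS}. Our analysis of the neighborhood of a rational
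curve is an algebraic form of Grauert's linearization argument \cite{Gra}.
The inequalities obtained by blowing up two intersecting curves in a prescribed
order go back to Hironaka's example \cite[Appendix B, Example 3.4.1]{Har}.
The comparison of multiplicities with discrepancies in Section
\ref{section:main} is of Noether--Fano type.
Theorem \ref{thm:bir} (2) rests on Birkar's boundedness theorem \cite{Bir}.

In Section \ref{section:pre}, we collect the known results that we use.
In Section \ref{section:antiflip}, we construct the modification along a rational
curve. In Section \ref{section:pencil}, we construct the models $X'$.
In Section \ref{section:main}, we prove Theorem \ref{thm:main}, Corollary
\ref{cor:main}, and Proposition \ref{prop:toric}.
In Section \ref{section:bir}, we prove Theorem \ref{thm:bir}.

\subsection*{Notation and convention}
All varieties are defined over $\mbC$.
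\begin{itemize}
\item Curves are irreducible, reduced, and projective.
\item When the morphism is clear, a Cartier divisor and its pull-back are denoted
by the same letter.
\end{itemize}

\section{Preliminaries}\label{section:pre}
\subsection{Rational curves}
Let $X$ be a smooth projective variety of dimension $n$. A rational curve $R$
through a very general point of $X$ is free \cite[II.3.11]{Kol}, and so
\begin{equation}\label{eq:free}
K_X\cdot R\le -2.
\end{equation}

\begin{lem}\label{lem:veryfree}
Assume that $X$ is rationally connected and $n\ge 3$. Let $H$ be an ample divisor.
Then there exist a smooth rational curve $C\subset X$, finitely many curves
$\Gamma_i\ne C$, and positive real numbers $c_0$ and $c_i$ such that
\[
C\equiv c_0H^{n-1}+\sum_{i\ge1} c_i\Gamma_i.
\]
\end{lem}
\begin{proof}
By \cite[IV.3.9 and II.3.14]{Kol}, there is a smooth very free rational curve $C$.
Its deformations join two general points of $X$. Hence a nef class of degree zero
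on $C$ is numerically trivial \cite[Theorem 2.4]{BCE}. By duality, the class of
$C$ is in the interior of $\overline{NE}(X)$. So is $C-c_0H^{n-1}$ for small
$c_0>0$, and this class is then a positive combination of curves.
If $C$ occurs in the combination, its coefficient is less than one, as we see
from the $H$-degree. We move this term to the other side and rescale.
\end{proof}

Since Chow varieties are projective, the pairs of points that lie on a chain of a
given class form a closed subset of $X\times X$. The same holds for the chains of
bounded degree in the fibers of a projective morphism. A variety over $\mbC$ is
not a countable union of proper closed subsets, and so we get the following lemma.

\begin{lem}\label{lem:chains}
\begin{itemize}
\item[(1)] Let $A$ be a nef and big divisor on $X$. If any two general points lie
on a chain of $A$-degree at most $M$, then $v(X)^{n-1}\le M^n/A^n$.
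\item[(2)] Let $\mathcal X\to S$ be a smooth projective morphism of varieties with
rationally connected fibers, and let $G$ be a relatively ample divisor. Then there
is $M$ such that any two points of any fiber lie on a chain in that fiber of
$G$-degree at most $M$.
\end{itemize}
\end{lem}

\subsection{Intersection numbers and multiplicities}
\begin{thm}[{\cite[Theorems 1.6.1, 2.2.15, and Proposition 9.5.13]{Laz}}]\label{thm:ineq}
Let $X$ be a smooth projective variety of dimension $n$, and let $A$ and $B$ be nef
$\mbQ$-divisors on $X$.
\begin{itemize}
\item[(1)] (Khovanskii, Teissier) $(A\cdot B^{n-1})^n\ge (A^n)(B^n)^{n-1}$.
\item[(2)] (Siu) If $A^n>nA^{n-1}\cdot B$, then $A-B$ is big.
\item[(3)] If $D$ is an effective $\mbQ$-divisor with $\mult_xD\le 1$ for all
$x\in X$, then $(X,D)$ is log canonical.
\end{itemize}
\end{thm}

\subsection{Fano varieties}
A Mori fiber space is assumed to be projective and $\mbQ$-factorial with terminal
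singularities. Its general fiber is a terminal Fano variety, and hence it is
rationally connected \cite{Zha}. The next theorem is used only in Section
\ref{section:bir}.

\begin{thm}[Birkar {\cite[Theorem 1.1]{Bir}}]\label{thm:BAB}
The terminal Fano varieties $Y$ of dimension $n$ form a bounded family.
In particular, $(-K_Y)^n\le V(n)$ holds for a constant $V(n)$.
\end{thm}

\section{Antiflips of rational curves}\label{section:antiflip}
In this section, we modify a variety along a smooth rational curve $C$ so that the
general member of any free linear system on the new model has large multiplicity
at a chosen point of $C$.

\begin{thm}\label{thm:antiflip}
Let $V$ be a smooth projective variety of dimension $n\ge3$, let $L$ be an ample
divisor, and let $f:V\to\mbP^1$ be a morphism. Let $C\subset f^{-1}(0)$ be a smooth
rational curve such that $\deg N_{C/V}$ is not divisible by $n-1$, and let $x\in C$.
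Then there exist a smooth projective variety $V'$ containing $V\setminus C$ as an
open subset, a point $q\in V'\setminus(V\setminus C)$, and $k\in\mbZ_{>0}$ with the
following properties:
\begin{itemize}
\item[(1)] $f$ extends to a morphism $V'\to\mbP^1$ which maps
$V'\setminus(V\setminus C)$ to $0$.
\item[(2)] Some ample line bundle on $V'$ restricts to a positive multiple of $L$
on $V\setminus C$.
\item[(3)] Let $D'$ be an effective divisor on $V'$ not passing through $q$, and let
$D$ be the closure in $V$ of $D'|_{V\setminus C}$. Then
$D\cdot C\le k\mult_xD$.
\end{itemize}
\end{thm}
\begin{proof}
Write $N_{C/V}^\vee=\bigoplus_{i=1}^{n-1}\mcO(b_i)$ and $c:=L\cdot C$.
Take $d_0\ge1$ such that $I_C(dL)$ is globally generated and $H^1(V,I_C(dL))=0$ for
all $d\ge d_0$. By assumption, the $b_i$ are not all equal. Let $g$ be the greatest
common divisor of their differences. We fix a large integer $k>d_0c$ with
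$b_1+k\equiv1\pmod g$. Then the integers $a_i:=b_i+k$ satisfy
\begin{equation}\label{eq:weights}
0<a_i\le 2a_j\quad\text{for all $i,j$},\qquad \gcd(a_1,\ldots,a_{n-1})=1.
\end{equation}

\step{1} We contract $C$ after a weighted blow-up at $x$.

Choose local coordinates $z,y_1,\ldots,y_{n-1}$ at $x$ with
$I_C=(y_1,\ldots,y_{n-1})$. Let $\sigma:\overline V\to V$ be the blow-up of
$J:=I_C+\mathfrak m_x^k$. It is the weighted blow-up with weights $(1,k,\ldots,k)$.
The variety $\overline V$ is normal, the exceptional divisor $E$ is prime, and
$J\mcO_{\overline V}=\mcO_{\overline V}(-kE)$.
The strict transform $\overline C$ of $C$ meets $E$ in the smooth chart with
coordinates $z$ and $y_i/z^k$. Thus $\overline V$ is smooth along $\overline C$,
and we have
\[
E\cdot\overline C=1,\qquad I_C\mcO_{\overline V}=I_{\overline C}(-kE),\qquad
N^\vee_{\overline C/\overline V}=\bigoplus_i\mcO(a_i).
\]

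Set $M:=\sigma^*L-cE$, so that $M\cdot\overline C=0$. The base locus of
$|d_0\sigma^*L-kE|$ is contained in $\overline C$. Since $0<c<k/d_0$, the divisor $M$
is a positive combination of $d_0\sigma^*L-kE$ and an ample $\mbQ$-divisor
$\sigma^*L-\delta E$. Hence $M$ is big, it is positive on every curve other than
$\overline C$, and its stable base locus is contained in $\overline C$.

Set $d:=\lfloor k/c\rfloor\ge d_0$. There is a section $s\in H^0(V,dL)$ whose
restriction to $C$ has divisor $dc\cdot x$. Near $x$ it belongs to the ideal
$(z^{dc},y_1,\ldots,y_{n-1})$, and so $\ord_E s\ge dc$. Therefore
$\sigma^*\divi(s)-dcE\sim dM$ is effective and does not contain $\overline C$.
It has degree zero on $\overline C$, so it is disjoint from $\overline C$.
Hence $M$ is semi-ample. It defines a birational morphism $\psi:\overline V\to Y$
to a normal projective variety, which contracts $\overline C$ to a point $o$ and is
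an isomorphism elsewhere. We write $M\sim_\mbQ\psi^*M_Y$ with $M_Y$ ample.

\step{2} We show that $Y$ is \'etale locally toric at $o$.

Set $I:=I_{\overline C}$ and $a:=\min_i a_i$. Let $\mathcal F$ be a line bundle on a
neighborhood of $\overline C$ of degree $m$ on $\overline C$, and let $j\ge0$ satisfy
$m+(j+1)a\ge0$. Then $H^1(\overline C,\mathcal F\otimes I^l/I^{l+1})=0$ for all
$l>j$. By the theorem on formal functions,
$R^1\psi_*(\mathcal F\otimes I^{j+1})_o=0$. Hence the map
\begin{equation}\label{eq:lift}
\psi_*(\mathcal F\otimes I^j)_o\longrightarrow
H^0(\overline C,\mathcal F\otimes I^j/I^{j+1})
\end{equation}
is surjective. The case $(m,j)=(0,0)$ shows that a line bundle of degree zero on
$\overline C$ is trivial near $\overline C$.

By \eqref{eq:weights}, we may also apply \eqref{eq:lift} with $(m,j)=(1,0)$ and
$(m,j)=(-a_i,1)$. Over an affine neighborhood $U$ of $o$, we obtain
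\begin{itemize}
\item sections $u_0,u_1$ of $\mcO(E)$ without common zeros, which restrict to a basis
of $H^0(\overline C,\mcO(1))$, and
\item sections $w_i$ of $I(-a_iE)$ which induce an isomorphism
$\bigoplus_i\mcO(a_i)\to I/I^2$.
\end{itemize}
Let $\mbC^*$ act on $\mbC^{n+1}$, with coordinates $(u_0,u_1,w_1,\ldots,w_{n-1})$, by
the weights $(1,1,-a_1,\ldots,-a_{n-1})$. Let $T$ be the affine quotient, and set
\[
T^-:=\{u\ne0\}/\mbC^*,\qquad T^+:=\{w\ne0\}/\mbC^*.
\]
The morphisms $T^\pm\to T$ are projective and are isomorphisms away from the vertex.
The fibers over the vertex are $\mbP^1\subset T^-$ and
$P:=\mbP(a_1,\ldots,a_{n-1})\subset T^+$. The divisor $\{u_0=0\}$ on $T^+$ is
$\mbQ$-Cartier and anti-ample over $T$.

Our sections define a morphism $\psi^{-1}(U)\to T^-$. It maps $\overline C$
isomorphically onto $\mbP^1$ and identifies the conormal bundles. So it identifies
the formal neighborhoods of these curves. Since $T$ is affine, it induces a morphism
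$U\to T$. By the theorem on formal functions, this morphism gives an isomorphism of
the complete local rings at $o$ and at the vertex. After shrinking $U$, we may assume
that $U\to T$ is \'etale and that $o$ is the only point over the vertex.

\step{3} We construct $V'$.

We glue $Y\setminus\{o\}$ and $U\times_TT^+$, and we obtain a normal variety $Y^+$
with a proper morphism $Y^+\to Y$. It is an isomorphism away from $o$, and the fiber
over $o$ is $P$. Note that $\dim P=n-2\ge1$. The strict transform $E^+$ of $E$ is
linearly equivalent to $\{u_0=0\}$ over $U$. Hence $E^+$ is $\mbQ$-Cartier and
$-E^+$ is ample over $Y$. Thus $lM_Y-E^+$ is ample on $Y^+$ for $l\gg0$. Its
restriction to $V\setminus C$ is $\mbQ$-linearly equivalent to $lL$.

Take a point $q\in P$ at which all the $w_i$ are non-zero. As the $a_i$ have no common
divisor, the action of $\mbC^*$ is free over a neighborhood of $q$. So $Y^+$ is smooth
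at $q$. Let $V'\to Y^+$ be a resolution obtained by blowing up an ideal cosupported
on the singular locus. It is an isomorphism over $V\setminus C$ and near $q$, and it
has a relatively ample exceptional divisor. This gives (2).
The morphism $f\circ\sigma$ maps $\overline C\cup E$ to $0$, and so it factors
through $Y$. This gives (1).

\step{4} We prove (3).

Let $\overline D$ and $D^+$ be the strict transforms of $D$ on $\overline V$ and $Y^+$.
Then $q\notin D^+$. Set
\[
m:=\overline D\cdot\overline C=D\cdot C-\ord_ED.
\]
By STEP 2, we have $\overline D\sim mE$ over a neighborhood of $o$. Since
$\overline V$ and $Y^+$ are isomorphic in codimension one, $D^+\sim mE^+$ holds over
the same neighborhood. If $m>0$, then $D^+$ is negative on every curve in $P$.
Then $D^+$ contains $P$, which contradicts $q\notin D^+$. Hence
$D\cdot C\le\ord_ED$. All the weights of $\sigma$ are at most $k$, and so
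$\ord_ED\le k\mult_xD$.
\end{proof}

\section{Models whose ample divisors are close to a pencil}\label{section:pencil}
Let $X$ be a smooth projective rationally connected variety of dimension $n\ge3$.
We first fix the pencil.

Take an ample divisor $H$, and take $C$ and $\Gamma_i$ as in Lemma \ref{lem:veryfree}.
Let $\Theta$ be the reduced union of these curves. Replacing $H$ by a multiple, we may
assume that $H$ is very ample, $K_X+\frac12H$ is ample, and $I_\Theta(H)$ is globally
generated. A general member $F_0\in|I_\Theta(H)|$ is smooth outside $\Theta$ and at
the generic points of $\Theta$. So it has only finitely many singular points. For a
general $F_\infty\in|H|$, the intersection $F_0\cap F_\infty$ is therefore smooth.
It is also connected, as $n\ge3$.

Let $X_0\subset X\times\mbP^1$ be the blow-up of $F_0\cap F_\infty$, let
$f:X_0\to\mbP^1$ be the projection, and let $F$ be the class of a fiber.
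The divisor $G:=H+F$ is very ample. Since $K_{X_0}\sim K_X+H-F$,
\begin{equation}\label{eq:canonical}
K_{X_0}+\tfrac32F-\tfrac12G\ \sim_\mbQ\ K_X+\tfrac12H\quad\text{is nef.}
\end{equation}
We regard $C$ and $\Gamma_i$ as curves in $f^{-1}(0)\simeq F_0$. The space $N^1(X_0)$
is spanned by $N^1(X)$ and $F$. The class $F\cdot G^{n-2}$ has degree zero on $F$, and
its image on $X$ is $H^{n-1}$. Hence
\begin{equation}\label{eq:relation}
C\equiv c_0\,F\cdot G^{n-2}+\sum_{i\ge1}c_i\Gamma_i\quad\text{on $X_0$.}
\end{equation}
For a divisor $D$ on $X_0$, we write
\[
h(D):=D\cdot F\cdot G^{n-2},\qquad e(D):=D\cdot G^{n-1}.
\]

\begin{thm}\label{thm:pencil}
For any $\epsilon>0$, there exists a smooth projective variety $X'\to\mbP^1$,
birational to $X_0$ over $\mbP^1$, with the following property:
If $A$ is a very ample divisor on $X'$ and $D$ is the strict transform on $X_0$ of a
general member of $|A|$, then $h(D)\le\epsilon\, e(D)$.
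\end{thm}
\begin{proof}
\leavevmode
\step{1} We modify the fiber over $0$.

Let $j\in\{1,2\}$, and let $Z\subset X_0$ be the intersection of $n-1$ general members
of $|2G|$ through $j$ given points of $C$. Then $Z$ is a smooth curve dominating
$\mbP^1$. It meets $C$ only at these points and is not tangent to $C$ there.
Let $X_1\to X_0$ be the blow-up of $Z$ with exceptional divisor $E_Z$, and let $C_1$ be
the strict transform of $C$. Then
\[
E_Z\cdot C_1=j,\qquad \deg N_{C_1/X_1}=\deg N_{C/X_0}-j(n-2).
\]
Since $n\ge3$, we can choose $j$ so that $\deg N_{C_1/X_1}$ is not divisible by $n-1$.
Fix a point $x\in C_1\cap E_Z$. Let $\ell$ be a line through $x$ in the fiber
$\mbP^{n-2}$ of $E_Z\to Z$.

\step{2} We modify a general fiber.

Let $\Gamma\subset X_0$ be the intersection of $n-1$ general members of $|G|$.
For general $b\in\mbP^1\setminus\{0\}$, the fiber $f^{-1}(b)$ is smooth, connected, and
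transversal to $Z$. Choose a smooth curve $Z_b\subset f^{-1}(b)$ through a point
$z_b\in Z$ and a point $p_b\in\Gamma$. Let $W_b\to X_0$ be the blow-up of $Z_b$,
followed by the blow-up of the strict transform of $Z$. Let $E_b$ be the total
transform of the first exceptional divisor. We denote the second one again by $E_Z$.
Note that $W_b=X_1$ over $\mbP^1\setminus\{b\}$.

The fiber of $W_b\to X_0$ over a point of $Z\cap Z_b$ has two components. One is the
blow-up of $\mbP^{n-2}$ at a point, on which $-E_b$ is the hyperplane class and $E_Z$
is the exceptional divisor. The other is $\mbP^{n-2}$, on which $E_b$ is trivial and
$-E_Z$ is the hyperplane class. The remaining non-trivial fibers are the fibers of a
single blow-up. Thus $-2E_b-E_Z$ is ample over $X_0$, and $NG-2E_b-E_Z$ is ample on
$W_b$ for all large $N$. Further, the strict transform $\ell_b$ of a line through the
blown-up point in the first component over $z_b$ satisfies
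\begin{equation}\label{eq:line}
E_b\cdot\ell_b=-1,\qquad E_Z\cdot\ell_b=1.
\end{equation}

There are uncountably many $b$. Hence we can fix an integer $N$ such that
$L:=NG-E_Z$ is ample on $X_1$, and $NG-2E_b-E_Z$ is ample on $W_b$ for infinitely many
distinct points $b=b_1,b_2,\ldots$.

\step{3} We glue the modifications.

We apply Theorem \ref{thm:antiflip} to $(X_1,L,C_1,x)$, and we obtain $V'$, $q$, and $k$.
Now take an integer $t\ge (k+2)/(c_0\epsilon)$, and set
$U:=\mbP^1\setminus\{0,b_1,\ldots,b_t\}$. Let $X'\to\mbP^1$ be the variety which is
equal to $V'$ over $U\cup\{0\}$ and to $W_{b_i}$ over $U\cup\{b_i\}$ for $1\le i\le t$.
These pieces are glued along $X_1|_U$. Then $X'$ is smooth, and it is proper over
$\mbP^1$.

By Theorem \ref{thm:antiflip} (2), an ample line bundle on $V'$ restricts to $rL$ on
$X_1|_U$ for some $r>0$. So does $r(NG-2E_{b_i}-E_Z)$ on $W_{b_i}$. These line bundles
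glue to a line bundle on $X'$ which is ample over $\mbP^1$. Hence $X'$ is projective.

\step{4} We prove the inequality.

Let $D'\in|A|$ be general. It is a prime divisor dominating $\mbP^1$. Set
\[
m:=\mult_ZD,\qquad m_i:=\mult_{Z_{b_i}}D,
\]
and let $D_1=D-mE_Z$ be the strict transform of $D$ on $X_1$.
The map $X_0\dashrightarrow X'$ is an isomorphism at the generic points of $\Gamma$ and
of the $\Gamma_i$. The map $X_1\dashrightarrow X'$ is an isomorphism at the generic
point of $\ell$. Since $|A|$ is free, we have
\[
\Gamma\not\subset D,\qquad \Gamma_i\not\subset D,\qquad
\ell\not\subset D_1,\qquad q\notin D'.
\]

First, $\mult_xD_1\le D_1\cdot\ell=m$. We apply Theorem \ref{thm:antiflip} (3) to the
strict transform of $D'$ on $V'$, and we get $D\cdot C-jm=D_1\cdot C_1\le km$.
Together with \eqref{eq:relation}, this gives
\[
c_0\,h(D)\le D\cdot C\le(k+2)m.
\]
Next, $D'=D-m_iE_{b_i}-mE_Z$ holds over a neighborhood of $b_i$. By \eqref{eq:line},
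we have $m_i-m=A\cdot\ell_{b_i}>0$. Finally, $\Gamma$ passes through the distinct points
$p_{b_i}\in Z_{b_i}$, and so
\[
e(D)=D\cdot\Gamma\ge\sum_{i=1}^t m_i\ge tm.
\]
Therefore $h(D)\le\frac{k+2}{c_0t}\,e(D)\le\epsilon\, e(D)$.
\end{proof}

\section{Proof of the main theorem and a toric example}\label{section:main}
We keep the notation of Section \ref{section:pencil}. The point of the following proof
is that its constants depend only on $X_0$, and not on the model $X'$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $\phi:=F\cdot G^{n-1}$. By the Hodge index theorem, the form
$\langle B,B'\rangle:=B\cdot B'\cdot G^{n-2}$ on $N^1(X_0)_\mbR$ has signature
$(1,\rho(X_0)-1)$. Hence the set
\[
\mathcal K:=\{B\in N^1(X_0)_\mbR\mid\langle B,B\rangle\ge0,\ \langle B,G\rangle=1\}
\]
is compact. Since $\langle F,F\rangle=0$, the function $\langle\,\cdot\,,F\rangle$ is
non-negative on $\mathcal K$ and vanishes only at $F/\phi$. So there exists
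$0<\epsilon_0\le\frac1{12\phi}$ such that
\begin{equation}\label{eq:close}
B-\frac1\phi F+\frac1{12\phi}G\quad
\text{is ample for any $B\in\mathcal K$ with $\langle B,F\rangle\le\epsilon_0$.}
\end{equation}

Take $0<\epsilon\le\epsilon_0$, and take $X'$ as in Theorem \ref{thm:pencil}.
Let $W$ be a common projective resolution of $X_0$ and $X'$. We write
\[
K_W=K_{X_0}+\sum_l k_lP_l,
\]
where the $P_l$ are the exceptional prime divisors of $W\to X_0$ and $k_l\ge1$.

Let $A$ be a very ample divisor on $X'$. Let $D$ be as in Theorem \ref{thm:pencil}, and
set $h:=h(D)$ and $e:=e(D)$. The pull-back to $W$ of a general member of $|A|$ is a prime
divisor, namely the strict transform of $D$. Thus
\[
A\sim D-\sum_l\mu_lP_l\quad\text{on $W$},\qquad \mu_l:=\ord_{P_l}D.
\]
In particular, $A\cdot G^{n-1}=e$ and $A\cdot F\cdot G^{n-2}=h$.

\step{1} We bound $A^n$ from above.

We apply Theorem \ref{thm:ineq} (1) on a general fiber of $W\to\mbP^1$, and we get
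$0<A^{n-1}\cdot F\le h^{n-1}/\phi^{n-2}$. By Theorem \ref{thm:ineq} (2), the divisor
$A-sF$ is big for any rational number $0<s<A^n/(nA^{n-1}\cdot F)$. Intersecting it with
$G^{n-1}$, we find $s\phi\le e$. Hence
\begin{equation}\label{eq:volume}
A^n\le\frac{ne}{\phi}\,A^{n-1}\cdot F\le n\Big(\frac\epsilon\phi\Big)^{n-1}e^n.
\end{equation}

\step{2} We bound $A\cdot R$ from below.

Let $R$ be a rational curve through a very general point of $X'$. We identify it with
its strict transform on $W$. Then $P_l\cdot R\ge0$ for all $l$, and $K_W\cdot R<0$ by
\eqref{eq:free}. By \eqref{eq:canonical}, it follows that
\begin{equation}\label{eq:R}
\frac12\,G\cdot R+\sum_lk_lP_l\cdot R<\frac32\,F\cdot R.
\end{equation}
In particular, $F\cdot R\ge1$ and $G\cdot R\le3F\cdot R$.

The prime divisor $D$ moves in its linear system, and so $\langle D,D\rangle\ge0$.
Thus \eqref{eq:close} applies to $B=D/e$, and we obtain
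\[
D\cdot R\ge\frac e\phi\,F\cdot R-\frac e{12\phi}\,G\cdot R\ge\frac{3e}{4\phi}\,F\cdot R.
\]
Since $D$ dominates $\mbP^1$, its intersection with any fiber of $f$ is an effective cycle
of $G$-degree $h$. As $G$ is very ample, $\mult_yD\le h$ holds for every $y\in X_0$.
By Theorem \ref{thm:ineq} (3), we have $\mu_l\le(k_l+1)h\le2k_lh$. Hence \eqref{eq:R} gives
\[
\sum_l\mu_lP_l\cdot R\le3h\,F\cdot R\le\frac e{4\phi}\,F\cdot R.
\]
Therefore
\begin{equation}\label{eq:degree}
A\cdot R\ge\frac e{2\phi}\,F\cdot R\ge\frac e{2\phi}.
\end{equation}

\step{3} We conclude.

By \eqref{eq:volume} and \eqref{eq:degree}, we have
\[
(A\cdot R)^n\ge\frac1{2^nn\phi\,\epsilon^{n-1}}\,A^n.
\]
The generality condition on the point does not involve $A$. By homogeneity and
continuity, this inequality holds for every nef $\mbR$-divisor $A$ on $X'$.
It remains to choose $\epsilon$ so small that $2^nn\phi\,\epsilon^{n-1}\le d^{-n}$.
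\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Take $X'$ as in Theorem \ref{thm:main}. A rationally connecting class $\alpha$ on $X'$ is
represented by a chain with a component $R$ through a very general point. Then
$A\cdot\alpha\ge A\cdot R$ for every nef $A$, and so $v(X')\ge d^{n/(n-1)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:toric}]
Let $S$ be the toric del Pezzo surface of degree six. Its nef cone is generated by five
free classes. Two of them, $N_1$ and $N_2$, define the two birational morphisms to
$\mbP^2$, and $N_3,N_4,N_5$ define the conic bundles. We have
\[
N_1^2=N_2^2=1,\quad N_1\cdot N_2=2,\quad N_i\cdot N_j\le2,\quad (N_1+N_2)\cdot N_i\le3.
\]
Each of the six $(-1)$-curves, which generate $\overline{NE}(S)$, has degree zero on
$N_1$ or on $N_2$.

Set $\pi:Y_t:=\mbP(\mcO(tN_1)\oplus\mcO(tN_2))\to S$, and let $\xi$ be the tautological
class, which is nef. There are two disjoint sections of classes $\xi-tN_2$ and
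$\xi-tN_1$, on which $\xi$ restricts to $tN_1$ and $tN_2$. Let $A=b\xi+\pi^*B$ be nef and
big. Then $b>0$, and both $B+btN_1$ and $B+btN_2$ are nef. Hence $B$ is non-negative on
the $(-1)$-curves. We may write $B=\sum_i\lambda_iN_i$ with $\lambda_i\ge0$, and we set
$\lambda:=\sum_i\lambda_i$. Then
\[
A^3=4b^3t^2+3b^2t(N_1+N_2)\cdot B+3bB^2\le6b(bt+\lambda)^2.
\]

Let $\alpha$ be a chain through two general points. The morphism defined by $\pi^*N_i$
separates these points, and so $\pi^*N_i\cdot\alpha\ge1$ for each $i$. Further, $\alpha$
has a component $R$ such that $\pi(R)$ is a curve through a general point of $S$.
Both $\pi^*N_1$ and $\pi^*N_2$ are positive on $R$. One of the two sections does not
contain $R$, and hence $\xi\cdot R\ge t$. Therefore $A\cdot\alpha\ge bt+\lambda$, and
\[
\frac{(A\cdot\alpha)^3}{A^3}\ge\frac{bt+\lambda}{6b}\ge\frac t6.\qedhere
\]
\end{proof}

\section{The infimum over birational models}\label{section:bir}
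In this section, we prove Theorem \ref{thm:bir}. The proof of (1) imitates the chain on a
Hirzebruch surface: the role of the minimal section is played by a subvariety swept out
by rational curves through one point.

\begin{proof}[Proof of Theorem \ref{thm:bir} (1)]
Replacing $X$ by a birational model, we may assume that there is a surjective morphism
$f:X\to S$ to a projective variety of dimension $m$, with $0<m<n$, whose general fiber is
rationally connected. Let $F$ be the pull-back of a very ample divisor on $S$.

We deform a very free curve with one point fixed. This gives a point $x\in X$, a smooth
variety $B$, and a dominant morphism $u:\mbP^1\times B\to X$ with $u(\{0\}\times B)=\{x\}$.
At a general point of $\mbP^1\times B$, the differential of $f\circ u$ is surjective.
It is also non-zero along $\mbP^1$, since otherwise $f\circ u$ would be constant.
Hence there is a subvariety $B'\subset B$ of dimension $m-1$ such that $\mbP^1\times B'$
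dominates $S$. Let $\Sigma$ be the closure of $u(\mbP^1\times B')$. It has dimension $m$,
and so $\Sigma\ne X$.

Take a very ample divisor $G$ such that $I_\Sigma(G)$ is globally generated.
By Lemma \ref{lem:chains} (2), there is $M$ such that any two points of a general fiber of
$f$ lie on a chain in that fiber of $G$-degree at most $M$. We may assume that the curves
$u(\mbP^1\times\{b\})$ also have $G$-degree at most $M$.

For $t\in\mbZ_{>0}$, take $D_t\in|tF|$, pulled back from $S$, with $x\notin D_t$.
Set $J:=I_\Sigma+\mcO_X(-D_t)$. Let $X_t\to X$ be a principalization of $J$ which is an
isomorphism outside $\Sigma\cap D_t$, and write $J\mcO_{X_t}=\mcO_{X_t}(-E)$. Set
\[
A:=2G+tF-E.
\]
The sheaf $J(G+tF)$ is globally generated, and so $A$ is nef. The divisor $G-E$ is
linearly equivalent to an effective divisor, and so
\[
A^n=\vol(A)\ge(G+tF)^n\ge t.
\]

Let $p\in X$ be general. The fiber of $f$ through $p$ is disjoint from $D_t$, and it meets
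a curve $R=u(\mbP^1\times\{b\})$ with $b\in B'$. We join $p$ to $R$ by a chain in this fiber
of $G$-degree at most $M$. Its $A$-degree is at most $2M$. Since $R\subset\Sigma$ and
$R\not\subset D_t$, we have $J\mcO_R=\mcO_R(-D_t)$. So the strict transform of $R$ has
$A$-degree $2G\cdot R\le2M$. The morphism $X_t\to X$ is an isomorphism near this fiber and
near $x$. Thus $p$ and $x$ lie on a chain in $X_t$ of $A$-degree at most $4M$, and two
general points lie on a chain of $A$-degree at most $8M$. By Lemma \ref{lem:chains} (1),
we get $v(X_t)^{n-1}\le(8M)^n/t$. As $M$ is independent of $t$, we have $\vbir(X)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bir} (2)]
Let $W$ be a smooth projective variety birational to $X$, and let $A$ be an ample divisor
on $W$ such that $K_W+A$ is nef. The divisor $K_W$ is not pseudo-effective. Hence the
$K_W$-MMP with scaling of $A$ ends with a Mori fiber space \cite[Corollary 1.3.3]{BCHM}.
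Since $X$ is birationally solid, the output is a terminal Fano variety $Y$ of Picard
number one. Let $A_Y$ be the push-forward of $A$, and let $\lambda>0$ be the last scaling
number. Then $K_Y+\lambda A_Y\equiv0$, and each step of the MMP is
$(K_W+\lambda A)$-non-positive. So $K_W+\lambda A$ is pseudo-effective.

Let $R$ be a rational curve through a very general point of $W$. It is free, and so
$(K_W+\lambda A)\cdot R\ge0$. By \eqref{eq:free} and Theorem \ref{thm:BAB}, we have
\[
\lambda A\cdot R\ge2,\qquad(\lambda A)^n\le\vol(\lambda A_Y)=(-K_Y)^n\le V(n).
\]
Thus $(A\cdot R)^n\ge2^nA^n/V(n)$. This extends to every nef $A$ by homogeneity and
continuity. As in the proof of Corollary \ref{cor:main}, we obtain
\[
v(W)\ge c(n):=\big(2^n/V(n)\big)^{\frac1{n-1}}.
\]

We turn to the upper bound. By Theorem \ref{thm:BAB}, the variety $Y$ belongs to a bounded
family depending only on $n$. We stratify the base of this family and take simultaneous
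resolutions. We obtain finitely many smooth projective morphisms $\mathcal W_i\to S_i$ of
varieties, with relatively ample divisors $G_i$, such that every such $Y$ is birational to
a fiber. Rational connectedness is invariant under smooth deformations
\cite[IV.3.11]{Kol}, and so we may assume that all the fibers are rationally connected.
Take a constant $M$ as in Lemma \ref{lem:chains} (2) which works for all $i$.
On each fiber $W$ we have $G_i^n\ge1$. By Lemma \ref{lem:chains} (1), it follows that
$v(W)\le d(n):=M^{n/(n-1)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AO}
H.~Ahmadinezhad and T.~Okada,
\textit{Birationally rigid Pfaffian Fano 3-folds},
Algebr. Geom. \textbf{5} (2018), 160--199.

\bibitem{BCE}
T.~Bauer, F.~Campana, T.~Eckl, S.~Kebekus, T.~Peternell, S.~Rams, T.~Szemberg,
and L.~Wotzlaw, \textit{A reduction map for nef line bundles},
Complex geometry (G\"ottingen, 2000), Springer, Berlin, 2002, 27--36.

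\bibitem{Bir}
C.~Birkar, \textit{Singularities of linear systems and boundedness of Fano varieties},
Ann. of Math. (2) \textbf{193} (2021), 347--405.

\bibitem{BCHM}
C.~Birkar, P.~Cascini, C.~D.~Hacon, and J.~M\textsuperscript{c}Kernan,
\textit{Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem{Cam}
F.~Campana, \textit{Connexit\'e rationnelle des vari\'et\'es de Fano},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992), 539--545.

\bibitem{FS}
O.~Fujino and H.~Sato,
\textit{Smooth projective toric varieties whose nontrivial nef line bundles are big},
Proc. Japan Acad. Ser. A Math. Sci. \textbf{85} (2009), 89--94.

\bibitem{Gra}
H.~Grauert, \textit{\"Uber Modifikationen und exzeptionelle analytische Mengen},
Math. Ann. \textbf{146} (1962), 331--368.

\bibitem{Har}
R.~Hartshorne, \textit{Algebraic geometry},
Graduate Texts in Mathematics, vol.~52, Springer, 1977.

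\bibitem{Kol}
J.~Koll\'ar, \textit{Rational curves on algebraic varieties},
Ergeb. Math. Grenzgeb. (3), vol.~32, Springer, 1996.

\bibitem{KMM}
J.~Koll\'ar, Y.~Miyaoka, and S.~Mori,
\textit{Rational connectedness and boundedness of Fano manifolds},
J. Differential Geom. \textbf{36} (1992), 765--779.

\bibitem{Laz}
R.~Lazarsfeld, \textit{Positivity in algebraic geometry I, II},
Ergeb. Math. Grenzgeb. (3), vols.~48, 49, Springer, 2004.

\bibitem{LX}
B.~Lehmann and J.~Xiao, \textit{Convexity and Zariski decomposition structure},
Geom. Funct. Anal. \textbf{26} (2016), 1135--1189.
Numbering as in arXiv:1507.04316.

\bibitem{Xiao}
J.~Xiao, \textit{Characterizing volume via cone duality},
Math. Ann. \textbf{369} (2017), 1527--1555.

\bibitem{Zha}
Q.~Zhang, \textit{Rational connectedness of log $\mbQ$-Fano varieties},
J. Reine Angew. Math. \textbf{590} (2006), 131--142.

\end{thebibliography}
\end{document}
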